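\documentclass[leqno,10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,dx}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\bI}{\mathbf I_1^{|\mu|}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\gdata}{\textnormal{\texttt{gdata}}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Linear potentials for double phase equations]
{Linear potential estimates for double phase equations:\\ a short proof}
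\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baroni's pointwise Riesz potential bound for the flux of double phase equations with signed measure data. The bound follows from a decay inequality for the flux excess which holds on every ball, with no smallness or non-degeneracy hypothesis. One argument proves this inequality for singular and degenerate equations and in both phases. The whole range of exponents of the original theorem is covered, and the hypothesis on the coefficients is weakened to the Dini condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
-\divergence A(x,Du)=\mu
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\geq2$, where $\mu$ is a signed Radon measure with $|\mu|(\Omega)<\infty$. The vector field is modelled on $[|z|^{p-2}+a(x)|z|^{q-2}]z$, with
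\begin{equation}\label{a}
0\leq a\in C^{0,\alpha}(\Omega),\qquad \alpha\in(0,1].
\end{equation}
We put
\[
h(x,\tau):=\tau^{p-1}+a(x)\tau^{q-1},\qquad H(x,\tau):=\frac{\tau^p}p+a(x)\frac{\tau^q}q\qquad(\tau\geq0),
\]
and for $z\in\R^n$ we write $h(x,z)$, $H(x,z)$ in place of $h(x,|z|)$, $H(x,|z|)$.

Baroni \cite[Theorem~1.7]{B} has recently shown that the \emph{flux} $A(\,\cdot\,,Du)$ is pointwise controlled by the Riesz potential of $|\mu|$, like the gradient of a solution to the Poisson equation. To our knowledge his proof, which takes up most of a long paper, is the only one available. We give a different and much shorter proof, in which no result of \cite{B} is used. Apart from textbook facts, the only input is the interior gradient estimate for autonomous homogeneous equations (Proposition~\ref{p.aut}), which is an external input in \cite{B} as well. The existence theorem and the Wolff potential bound for $u$ obtained in \cite{B} are not discussed here.

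\subsection{The exponents}
Throughout the paper,
\begin{equation}\label{exp}
2-\frac1n<p\leq q,\qquad
\frac{q-1}{p-1}<1+\frac{\alpha}{n-1}\quad\text{if }p\leq n,\qquad
\frac qp\leq1+\frac\alpha n\quad\text{if }p>n.
\end{equation}
These are the conditions of \cite{B}; the balance for $p\leq n$ comes from \cite{SY,SYZ}. Since $(p-1)/(n-1)\leq p/n$ exactly when $p\leq n$, in both cases we have
\begin{equation}\label{kappa}
\kappa:=\frac{q-p}{p-1}<\frac{\alpha}{n-1}\qquad\text{and}\qquad q-p\leq\frac{\alpha p}n.
\end{equation}
In particular $1+\kappa<n'\leq 2$, where $n':=n/(n-1)$.

\subsection{Solutions}
We work with the notions of solution of \cite{B}.

\begin{definition}\label{d.sol}
A \emph{local energy solution} to \eqref{eq} is a function $u\in W^{1,1}_{\rm loc}(\Omega)$ with $H(\,\cdot\,,u)+H(\,\cdot\,,Du)\in L^1_{\rm loc}(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega\langle A(x,Du),D\varphi\rangle\dx=\int_\Omega\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
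\end{equation}
When $p\leq n$ we use this term only for data in $L^\infty_{\rm loc}(\Omega)$.

A \emph{local SOLA} is a function $u\in W^{1,1}_{\rm loc}(\Omega)$ with $h(\,\cdot\,,Du)\in L^1_{\rm loc}(\Omega)$ which satisfies \eqref{weak} and is the weak limit in $W^{1,1}_{\rm loc}(\Omega)$ of local energy solutions $u_j$ with data $\mu_j\in L^\infty_{\rm loc}(\Omega)$. Here $\mu_j\to\mu$ locally weakly$^*$, and for every ball $B\Subset\Omega$
\begin{equation}\label{sola}
\limsup_{j\to\infty}|\mu_j|(B)\leq|\mu|(\overline B),\qquad\sup_j\int_Bh(x,Du_j)\dx<\infty.
\end{equation}
A \emph{local solution} is a local SOLA if $p\leq n$, and a local energy solution if $p>n$.
\end{definition}

\subsection{The vector field and the main result}
For every $x\in\Omega$, the map $A(x,\cdot\,)$ is continuous on $\R^n$, is $C^1$ away from the origin, and vanishes at the origin. For some $0<\nu\leq L$ we require
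\begin{equation}\label{A}
\begin{cases}
|A(x,z)||z|+|\partial_zA(x,z)||z|^2\leq LH(x,z),\\[1mm]
\langle\partial_zA(x,z)\xi,\xi\rangle\geq\nu\bigl[|z|^{p-2}+a(x)|z|^{q-2}\bigr]|\xi|^2,\\[1mm]
|A(x,z)-A(y,z)|\leq L\omega(|x-y|)\bigl[h(x,z)+h(y,z)\bigr]+L|a(x)-a(y)||z|^{q-1}
\end{cases}
\end{equation}
whenever $x,y\in\Omega$, $z\neq0$ and $\xi\in\R^n$. The modulus of continuity $\omega$ is concave and non-decreasing, with $\omega(0)=0$ and
\begin{equation}\label{dini}
\int_0^1\omega(\rho)\,\frac{d\rho}\rho<\infty.
\end{equation}

Fix an open set $\Omega_0\Subset\Omega$ and let
\[
d_{\Omega_0}:=\dist(\Omega_0,\partial\Omega),\qquad \Omega_1:=\{x:\dist(x,\Omega_0)<d_{\Omega_0}/4\},\qquad r_*:=\min\{1,d_{\Omega_0}/8\}.
\]
Let $\mathcal M$ be the integral over $\Omega_1$ of $h(x,Du)$ if $p\leq n$, and of $h(x,Du)+H(x,Du)$ if $p>n$. We abbreviate
\[
\data:=\{n,p,q,\nu,L,\alpha,[a]_{0,\alpha}\},\qquad\gdata:=\{|\mu|(\Omega),d_{\Omega_0},\mathcal M\}.
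\]
The truncated Riesz potential is
\[
\bI(x_0,R):=\int_0^R\frac{|\mu|(B_\rho(x_0))}{\rho^{n-1}}\,\frac{d\rho}\rho.
\]

\begin{theorem}[Riesz potential bound for the flux]\label{main}
Assume \eqref{a}, \eqref{exp}, \eqref{A} and \eqref{dini}, and let $u$ be a local solution to \eqref{eq}. There are a constant $c=c(n,p,q,\nu,L)$ and a radius $R_0\in(0,r_*]$, the latter depending only on $\data$, $\gdata$ and $\omega(\cdot)$, such that
\begin{equation}\label{est}
|A(x_0,Du(x_0))|\approx h(x_0,Du(x_0))\leq c\fint_{B_R(x_0)}h(x,Du)\dx+c\,\bI(x_0,R)
\end{equation}
for all $R\in(0,R_0]$ and all Lebesgue points $x_0\in\Omega_0$ of $A(\,\cdot\,,Du)$, hence almost everywhere in $\Omega_0$.
\end{theorem}

This contains \cite[Theorem~1.7]{B}. There every power $\omega^s$, $s>0$, is required to satisfy \eqref{dini}, the constant depends on $\data$ and $\gdata$, and the right-hand side carries an additive constant. That \eqref{dini} should suffice was suggested in \cite{B} for vector fields of product type.

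For equations with standard growth, bounds of the form \eqref{est} are due to Mingione \cite{M} when $p=2$, to Duzaar and Mingione \cite{DM} when $2-1/n<p\leq2$, and to Kuusi and Mingione \cite{KM} when $p\geq2$. See \cite{DZ} for smaller $p$ and \cite{B15} for Orlicz growth.

\subsection{Outline of the proof}
Write $F:=A(\,\cdot\,,Du)$. For $B_r=B_r(x_0)\Subset\Omega$, the size and the excess of the flux are
\[
\lambda(r):=\fint_{B_r}|F|\dx,\qquad E(r):=\fint_{B_r}|F-(F)_{B_r}|\dx.
\]
Define the gradient level $s(r)\geq0$ and the coefficient error $\sigma(r)$ by
\[
h(x_0,s(r))=\lambda(r),\qquad\sigma(r):=\omega(r)+[a]_{0,\alpha}\,r^\alpha s(r)^{q-p},
\]
with the convention $0^0=1$. The theorem rests on the following inequality.

\begin{proposition}[Unconditional excess decay]\label{p.decay}
Assume \eqref{a}, \eqref{exp} and \eqref{A}. There are $\theta\in(0,1/4]$ and $c\geq1$, depending only on $n,p,q,\nu,L$, such that every local solution satisfies
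\begin{equation}\label{decay}
E(\theta r)\leq\frac12E(r)+c\,\frac{|\mu|(\overline{B_r})}{r^{n-1}}+c\,\sigma(r)\lambda(r)
\end{equation}
on every ball $B_r\Subset\Omega$.
\end{proposition}

Elementary a priori bounds show that $\sigma$ is summable over geometric scales (Section~\ref{s.basic}). Theorem~\ref{main} then follows by adding up \eqref{decay}, as for a linear equation (Section~\ref{s.proof}).

Inequality \eqref{decay} is trivial unless its last two terms are much smaller than $E(r)$. In that case we subtract from $u$ the affine function whose frozen flux is $(F)_{B_r}$, and we divide the equation by $E(r)$. The new equation has a flux of unit size and a small datum, and its growth indices do not depend on the slope that was subtracted. It is therefore enough to show that its flux is close to that of a solution of an autonomous homogeneous equation. \emph{No rate is needed}: the linear dependence on $\mu$ in \eqref{decay} comes from the normalization. Closeness is proved in two lemmas in Section~\ref{s.comp}. The first shows that a truncation of the solution has bounded energy and carries almost all of the flux. The second compares this truncation with the solution of the frozen problem having the same boundary values.

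In \cite{B}, which adapts the scheme of \cite{KM}, a decay inequality of this kind is proved under a non-degeneracy hypothesis, and an exit time argument is needed to apply it. Its proof uses four comparison maps on two scales, a regularity theory below the energy level for the homogeneous double phase equation, and Morrey estimates for the flux. It also separates the two phases and the three positions of $p,q$ relative to $2$. None of these steps occurs here.

Several of our tools are borrowed. The flux excess is the central quantity in \cite{DKS,BCDKS} for data in divergence form and in \cite{AKM,B} for measure data. Shifted growth functions come from Diening and Ettwein \cite{DE}. Approximating a normalized solution with small measure by a solution of the homogeneous problem is the strategy of Kuusi and Mingione \cite{KMV} for the $p$-Laplace system. Testing with truncations goes back to \cite{BG,BBG}. The iteration over heights in Lemma~\ref{l.trunc} is a quantitative counterpart of one used by Hara \cite[Lemmas~7 and~8]{H} for blow-up limits of the $p$-Laplace equation. The pairing of a logarithmic cut-off with Hardy's inequality in Lemma~\ref{l.comp} is Hopf's device from the stationary Navier--Stokes theory, see \cite{G}.

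\section{Preliminaries}

\subsection{Notation}
The letter $c$ denotes constants depending only on $n,p,q,\nu,L$, and $\approx$ means comparability up to such constants. Other dependencies are stated where they occur. We write $(f)_B=\fint_Bf\dx$ and $T_k(\tau):=\max\{-k,\min\{k,\tau\}\}$. A function $f$ has \emph{median zero} on $B$ if each of the sets $\{f>0\}$ and $\{f<0\}$ fills at most half of $B$. Such a function satisfies the Sobolev--Poincar\'e inequalities, with no mean subtracted, on every concentric ball between $B$ and $2B$. We also recall that
\begin{equation}\label{best}
\fint_B|f-(f)_B|\dx\leq2\fint_B|f-f_0|\dx\qquad\text{for every constant }f_0.
\end{equation}

\subsection{Shifted functions}
For $m,\tau\geq0$ let
\[
h_m(x,\tau):=\frac{h(x,m+\tau)}{m+\tau}\,\tau=\bigl[(m+\tau)^{p-2}+a(x)(m+\tau)^{q-2}\bigr]\tau,\qquad h_m(x,0):=0.
\]
Integrate the first two lines of \eqref{A} along a segment, and use the elementary equivalence $\int_0^1|z'+\tau(z-z')|^{e-2}d\tau\approx(|z'|+|z-z'|)^{e-2}$ for $e\in\{p,q\}$. This gives
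\begin{equation}\label{mon}
\begin{aligned}
|A(x,z)-A(x,z')|&\approx h_{|z'|}(x,|z-z'|),\\
\langle A(x,z)-A(x,z'),z-z'\rangle&\approx h_{|z'|}(x,|z-z'|)\,|z-z'|.
\end{aligned}
\end{equation}
In particular $|A(x,z)|\approx h(x,z)$. Being continuous, monotone and coercive, $A(x,\cdot\,)$ maps $\R^n$ onto $\R^n$.

For $g=h_m(x,\cdot\,)$, the ratio $\tau g'(\tau)/g(\tau)$ is a convex combination of $1$, $p-1$ and $q-1$. Hence, whatever $m$ and $x$ are,
\begin{equation}\label{ind}
g_0:=\min\{1,p-1\}\leq\frac{\tau g'(\tau)}{g(\tau)}\leq\max\{1,q-1\}=:g_1\qquad(\tau>0).
\end{equation}
Let now $g$ be any positive $C^1$ function on $(0,\infty)$ satisfying \eqref{ind}. Set $g(0):=0$ and $G(\tau):=\tau g(\tau)$. For $K\geq1$ we have
\begin{equation}\label{young}
K^{g_0}g(\tau)\leq g(K\tau)\leq K^{g_1}g(\tau),\qquad g(\tau)\tau'\leq K^{-1}G(\tau)+K^{g_1}G(\tau').
\end{equation}
The last inequality is checked separately for $\tau'\leq\tau/K$ and for $\tau'>\tau/K$.

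\begin{lemma}[Sobolev and Hardy inequalities]\label{l.SH}
Let $g,G$ be as above, and let all balls be centered at the origin.
\begin{itemize}
\item[(a)] If $1/2\leq\rho\leq1$ and $\phi\in W^{1,1}(B_\rho)$ is bounded and has median zero on $B_{1/2}$, then
\[
\|G(|\phi|)\|_{L^{n'}(B_\rho)}\leq c\int_{B_\rho}G(|D\phi|)\dx.
\]
\item[(b)] If $\zeta\in W^{1,1}_0(B_{1/2})$ and $\mathsf d(x):=1/2-|x|$, then
\[
\int_{B_{1/2}\setminus B_{1/4}}G(|\zeta|/\mathsf d)\dx\leq c\int_{B_{1/2}}G(|D\zeta|)\dx.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Sobolev--Poincar\'e inequality in $W^{1,1}$, applied to $G(|\phi|)\operatorname{sign}\phi$, bounds the left-hand side by $c\int_{B_\rho}g(|\phi|)|D\phi|\dx$. Use \eqref{young} with $K$ large and absorb.

(b) Let $\Psi:=G^{1/(1+g_0)}$, so that $\Psi(\tau)/\tau$ is non-decreasing. If $\psi\geq0$ has mean $M>0$ on an interval, then $\psi\leq\frac M2[1+\Psi(\psi)/\Psi(M/2)]$. Averaging gives $\Psi(M)\leq c\Psi(M/2)\leq c\fint\Psi(\psi)$. By Hardy's inequality in $L^{1+g_0}(0,1/4)$,
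\[
\int_0^{1/4}G\Bigl(\fint_0^\tau\psi\Bigr)d\tau\leq c\int_0^{1/4}\Bigl(\fint_0^\tau\Psi(\psi)\Bigr)^{1+g_0}d\tau\leq c\int_0^{1/4}G(\psi)\,d\tau.
\]
Apply this to $\psi(\tau)=|D\zeta((1/2-\tau)e)|$ and integrate over the unit vectors $e$.
\end{proof}

\subsection{Test functions}
The following fact is standard, see \cite{ELM}. We use it without further mention.

\begin{lemma}
For a local energy solution, \eqref{weak} holds for every bounded, compactly supported $\varphi\in W^{1,1}(\Omega)$ with $H(\,\cdot\,,D\varphi)\in L^1(\Omega)$. If $p>n$, the continuous representative of $\varphi$ is understood.
\end{lemma}

\begin{proof}
Let a subscript $\rho$ denote mollification at a small scale $\rho$, and let $C$ be independent of $\rho$. Then $|D\varphi_\rho|\leq C\rho^{-n/p}$, so $\rho^\alpha|D\varphi_\rho|^{q-p}\leq C$ by \eqref{kappa}. If $y$ minimizes $a$ on $\overline{B_\rho(x)}$, this bound and Jensen's inequality give
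\[
H(x,D\varphi_\rho(x))\leq CH(y,D\varphi_\rho(x))\leq C\,[H(\,\cdot\,,D\varphi)]_\rho(x).
\]
The last function converges in $L^1$. By Vitali's theorem $H(\,\cdot\,,D\varphi_\rho-D\varphi)\to0$ in $L^1$, so the left-hand side of \eqref{weak} passes to the limit. The right-hand side does so by bounded convergence if $p\leq n$, and by uniform convergence if $p>n$.
\end{proof}

\subsection{Regularity for autonomous equations}

\begin{proposition}[\cite{L}, {\cite[Theorem~4.1]{An}}]\label{p.aut}
There is $\beta=\beta(n,p,q,\nu,L)\in(0,1)$ with the following property. Let $y\in\Omega$, let $B_R\subset\R^n$ be a ball, and let $v\in W^{1,1}(B_R)$, with $H(y,Dv)\in L^1(B_R)$, be a weak solution to $\divergence A(y,Dv)=0$. Then $v\in C^1(B_R)$ and, on concentric balls,
\begin{equation}\label{aut}
\osc_{B_\rho}Dv\leq c\Bigl(\frac\rho R\Bigr)^\beta\fint_{B_R}|Dv-(Dv)_{B_R}|\dx\qquad\text{for }0<\rho\leq R/2.
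\end{equation}
\end{proposition}

The cited results concern autonomous fields with Orlicz growth. Their constants depend on the growth function only through the bounds for its logarithmic derivative. For $h(y,\cdot\,)$ these bounds are $p-1$ and $q-1$, so the value $a(y)$ plays no role.

\begin{remark}
We quote \eqref{aut} from \cite{An}. It also follows from the classical form of Lieberman's estimate, which for $R=1$ reads $\|Dv\|_{C^{0,\beta}(B_{3/4})}\leq c\fint_{B_1}|Dv|\dx$. Indeed, let $\xi=(Dv)_{B_1}$ and let $\delta>0$ be a small structural constant. If $\fint_{B_1}|Dv-\xi|\dx\geq\delta|\xi|$, the classical estimate gives \eqref{aut} at once. Otherwise, interpolation between $C^{0,\beta}$ and $L^1$ gives $|Dv-\xi|\leq|\xi|/2$ in $B_{3/4}$. There the difference quotients of $v-\langle\xi,x\rangle$ solve linear equations with ellipticity ratio at most $c$, and the De Giorgi--Nash theorem yields \eqref{aut}, possibly with a smaller $\beta$.
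\end{remark}

\section{Basic measure data estimates}\label{s.basic}

This is the only section in which the estimates distinguish $p\leq n$ from $p>n$.

\subsection{Convergence of the approximations}
When $p\leq n$, conditions \eqref{exp} and \eqref{kappa} allow us to fix $b=b(n,p,q,\alpha)$ with
\begin{equation}\label{b}
\max\Bigl\{1,\,q-1,\,\frac{n(q-p)}\alpha\Bigr\}<b<\frac{n(p-1)}{n-1}.
\end{equation}
The next lemma is a local version of the classical arguments of \cite{BG,BBG}.

\begin{lemma}\label{l.BG}
Let $p\leq n$.
\begin{itemize}
\item[(a)] Let $u$ be a local energy solution, $B_{2R}\Subset\Omega$ and $\int_{B_{2R}}h(x,Du)\dx+|\mu|(B_{2R})\leq M$. Then $\int_{B_R}|Du|^b\dx\leq C(\data,R,M)$.
\item[(b)] Let $u$ be a local SOLA with approximations $u_j$. Then $Du_j\to Du$, $h(\,\cdot\,,Du_j)\to h(\,\cdot\,,Du)$ and $A(\,\cdot\,,Du_j)\to A(\,\cdot\,,Du)$ in $L^1_{\rm loc}(\Omega)$.
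\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off function between $B_R$ and $B_{2R}\Subset\Omega$.

(a) We may assume that $u$ has median zero on $B_R$. Testing with $\eta T_k(u)$ gives $\int_{B_R}|DT_k(u)|^p\dx\leq Ck$ for all $k>0$. Let $\chi=n/(n-p)$ if $p<n$, and let $\chi$ be large if $p=n$. The embedding into $L^{p\chi}$ gives $|B_R\cap\{|u|\geq k\}|\leq Ck^{-\chi(p-1)}$. Hence
\[
|B_R\cap\{|Du|>\tau\}|\leq Ck^{-\chi(p-1)}+Ck\tau^{-p}\leq C\tau^{-\frac{p\chi(p-1)}{1+\chi(p-1)}},
\]
where we chose $k^{1+\chi(p-1)}=\tau^p$. The last fraction equals $n(p-1)/(n-1)$ if $p<n$, and tends to this number as $\chi\to\infty$ if $p=n$. It can thus be taken larger than $b$, which proves (a).

(b) By Rellich's theorem $u_j\to u$ in $L^1(B_R)$. By (a) and \eqref{sola}, $Du_j$ is bounded in $L^b(B_R)$. Testing the difference of two equations with $\eta T_\tau(u_i-u_j)$ gives
\[
\int_{B_R\cap\{|u_i-u_j|<\tau\}}\langle A(x,Du_i)-A(x,Du_j),Du_i-Du_j\rangle\dx\leq C\tau,
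\]
with $C$ independent of $i,j,\tau$. Let $K\geq1$. By \eqref{mon} the integrand is non-negative, and it exceeds a constant $m_K>0$ where $|Du_i|,|Du_j|\leq K$ and $|Du_i-Du_j|\geq1/K$. Therefore
\[
|B_R\cap\{|Du_i-Du_j|\geq1/K\}|\leq\frac CK+\frac{C\tau}{m_K}+|B_R\cap\{|u_i-u_j|\geq\tau\}|.
\]
Let $i,j\to\infty$, then $\tau\to0$, then $K\to\infty$. We find that $Du_j$ is Cauchy in measure on $B_R$. Since $b>\max\{1,q-1\}$, Vitali's theorem gives the three convergences.
\end{proof}

\subsection{Decay of the coefficient error}

\begin{lemma}\label{l.sigma}
Let $u$ be a local solution. There are $C,\alpha_1>0$, depending only on $\data$ and $\gdata$, such that
\[
\sigma(r)\leq\omega(r)+Cr^{\alpha_1}\qquad\text{whenever $x_0\in\Omega_0$ and $0<r\leq r_*$.}
\]
\end{lemma}

\begin{proof}
In this proof constants depend on $\data$ and $\gdata$, and balls are centered at $x_0$. Note that $B_{2r_*}\subset\Omega_1$. We shall find $\gamma>0$ such that
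\begin{equation}\label{gamma}
\alpha_1:=\alpha-\gamma(q-p)>0,\qquad\fint_{B_r}h(x,Du)\dx\leq C\sup_{x\in B_r}h(x,r^{-\gamma})\quad\text{for }r\leq r_*.
\end{equation}
This suffices. Indeed, the supremum is at most $(1+[a]_{0,\alpha}r^{\alpha_1})h(x_0,r^{-\gamma})$, so $h(x_0,s(r))\leq Ch(x_0,r^{-\gamma})$. Thus $s(r)\leq Cr^{-\gamma}$, and the lemma follows.

\emph{The case $p\leq n$.} By Lemma~\ref{l.BG}(b) and \eqref{sola}, for large $j$ we may apply Lemma~\ref{l.BG}(a) to $u_j$ with $R=r_*$ and $M=\mathcal M+|\mu|(\Omega)+1$. Fatou's lemma gives $\int_{B_{r_*}}|Du|^b\dx\leq C$. By H\"older's inequality and \eqref{b}, we get \eqref{gamma} with $\gamma=n/b$.

\emph{The case $p>n$.} We use Widman's hole-filling argument \cite{W}. Let $y$ minimize $a$ on $\overline{B_{2r}}$, and set
\[
W(r):=\int_{B_r}H(x,Du)\dx,\qquad S:=\Bigl(\fint_{B_{2r}}|Du|^p\dx\Bigr)^{1/p}\leq Cr^{-n/p}.
\]
By \eqref{kappa} we have $r^\alpha S^{q-p}\leq C$. Together with H\"older's inequality, this gives
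\[
\int_{B_{2r}}H(x,S)\dx\leq C|B_{2r}|H(y,S)\leq CW(2r).
\]
By Morrey's inequality $|u-u(x_0)|\leq crS$ in $B_{2r}$. Test with $\eta(u-u(x_0))$, where $\eta$ is a cut-off between $B_r$ and $B_{2r}$. Young's inequality $Sh(x,\tau)\leq\delta H(x,S)+C_\delta H(x,\tau)$, with $\delta$ small, then yields
\[
W(r)\leq c\int_{B_{2r}\setminus B_r}Sh(x,Du)\dx+crS|\mu|(\Omega)\leq\frac12W(2r)+C_1[W(2r)-W(r)]+Cr^{1-n/p}.
\]
Hence $W(r)\leq\vartheta W(2r)+Cr^{1-n/p}$, where $\vartheta:=(C_1+1/2)/(C_1+1)<1$. Choose $\iota\in(0,1-n/p]$ with $2^\iota\vartheta<1$. Iterating, and using $W(2r_*)\leq\mathcal M$, we obtain $W(r)\leq Cr^\iota$.

Put $\gamma:=(n-\iota)/p$. Then $\gamma(q-p)<\alpha$ by \eqref{kappa}, and $\fint_{B_r}H(x,Du)\dx\leq Cr^{-\gamma p}$. Averaging the inequality $h(x,Du)\leq h(x,r^{-\gamma})+qr^\gamma H(x,Du)$ over $B_r$ proves \eqref{gamma}.
\end{proof}

\section{Comparison estimates and excess decay}\label{s.comp}

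In Paragraphs~\ref{s.norm}--\ref{s.frozen}, $u$ is a local energy solution and $B_r=B_r(x_0)\Subset\Omega$ is fixed. We drop the argument $r$ from $\lambda,E,s,\sigma$, and we assume that
\begin{equation}\label{small}
\frac{|\mu|(B_r)}{r^{n-1}}+\sigma\lambda<\eps E,\qquad\text{where }\eps:=\ell^{-4g_1-2}.
\end{equation}
The number $\ell\geq2$ will be chosen in Paragraph~\ref{s.decay}, and the constants $c$ do not depend on it. Since $E\leq2\lambda$, assumption \eqref{small} implies that $E,\lambda,s>0$ and $\sigma\leq1$.

\subsection{Normalization}\label{s.norm}
Let $y$ minimize $a$ on $\overline{B_r}$. Then $\lambda=h(x_0,s)\leq h(y,s)+\sigma s^{p-1}\leq2h(y,s)$. As $h(y,\tau)/\tau^{p-1}$ is non-decreasing, it follows that $(|z|/s)^{p-1}\leq1+2h(y,z)/\lambda$ for all $z\in\R^n$. Thus, for $x\in B_r$,
\[
0\leq[a(x)-a(y)]|z|^{q-1}\leq2\sigma\Bigl(\frac{|z|}s\Bigr)^{q-p}|z|^{p-1}\leq2\sigma\Bigl(1+\frac{2h(y,z)}\lambda\Bigr)^\kappa h(y,z).
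\]
Moreover $\omega(|x-y|)\leq2\omega(r)\leq2\sigma\leq2$. The third line of \eqref{A} now gives
\begin{equation}\label{freeze}
|A(x,z)-A(y,z)|\leq c\,\sigma\lambda\Bigl(1+\frac{|A(y,z)|}\lambda\Bigr)^{1+\kappa}\qquad(x\in B_r,\ z\in\R^n).
\end{equation}

Choose $\xi\in\R^n$ and then $t>0$ such that
\[
A(y,\xi)=(F)_{B_r},\qquad h_{|\xi|}(y,t)=E,
\]
and let $g(\tau):=h_{|\xi|}(y,t\tau)/E$ and $G(\tau):=\tau g(\tau)$. Then $g(1)=1$ and $g$ satisfies \eqref{ind}. For $x\in B_1=B_1(0)$ write $\hat x:=x_0+rx$, and define
\begin{gather*}
w(x):=\frac{u(\hat x)-r\langle\xi,x\rangle-u_0}{rt},\qquad f(x):=\frac{A(\hat x,\xi)-A(y,\xi)}E,\\
\cA(x,z):=\frac{A(\hat x,\xi+tz)-A(\hat x,\xi)}E,\qquad\cA_0(z):=\frac{A(y,\xi+tz)-A(y,\xi)}E.
\end{gather*}
The constant $u_0$ is chosen so that $w$ has median zero on $B_{1/2}$. Balls in the new variables are centered at the origin. The normalized flux
\[
\Phi(x):=\cA(x,Dw(x))+f(x)=\frac{F(\hat x)-(F)_{B_r}}E
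\]
satisfies
\begin{equation}\label{neq}
-\divergence\Phi=\tilde\mu\quad\text{in }B_1,\qquad|\tilde\mu|(B_1)=\frac{|\mu|(B_r)}{r^{n-1}E}\leq\eps,\qquad\fint_{B_1}|\Phi|\dx=1,
\end{equation}
where $\tilde\mu$ is the rescaled datum. We shall use the following properties, valid for $x\in B_1$, $z,z'\in\R^n$ and $K\geq1$:
\begin{gather}
|\cA_0(z)|\approx g(|z|),\qquad\langle\cA_0(z),z\rangle\approx G(|z|),\label{n1}\\
\langle\cA(x,z)-\cA(x,z'),z-z'\rangle\approx|\cA(x,z)-\cA(x,z')||z-z'|\geq c^{-1}|\cA_0(z)-\cA_0(z')||z-z'|,\label{n2}\\
|\cA(x,z)+f(x)-\cA_0(z)|\leq c\,\eps\,[1+g(|z|)]^{1+\kappa},\qquad|f(x)|\leq c\,\eps,\label{n3}\\
|\cA_0(z)-\cA_0(z')|\leq cK^{g_1}|z-z'|^{g_0}\qquad\text{if }|z|,|z'|\leq K.\label{n4}
\end{gather}
Properties \eqref{n1} and \eqref{n2} follow from \eqref{mon} and $a(\hat x)\geq a(y)$. Next,
\[
|A(y,\xi+tz)|\leq\lambda+E|\cA_0(z)|\leq c\lambda[1+g(|z|)],
\]
so \eqref{freeze} and \eqref{small} give the first bound in \eqref{n3}. The second is its case $z=0$. For \eqref{n4}, let $m=|\xi+tz'|$ and note that $|\xi|+Kt\leq m+2Kt\leq3(|\xi|+Kt)$. By \eqref{mon} and \eqref{young},
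\[
E|\cA_0(z)-\cA_0(z')|\leq c|z-z'|^{g_0}h_m(y,2Kt)\leq c|z-z'|^{g_0}h_{|\xi|}(y,Kt)\leq cK^{g_1}|z-z'|^{g_0}E.
\]

Finally, let $P:=|\cA(x,Dw)|$. Since $\cA(x,0)=0$, properties \eqref{neq}--\eqref{n3} imply
\begin{equation}\label{P}
c^{-1}g(|Dw|)\leq P\leq c\,[1+g(|Dw|)]^{1+\kappa},\qquad\int_{B_1}P\dx\leq c.
\end{equation}

\subsection{Truncation}
The energy of $w$ is finite, but we have no uniform bound for it. We therefore pass to $w_\ell:=T_\ell(w)$.

\begin{lemma}\label{l.trunc}
There is $\ell_0=\ell_0(n,p,q,\nu,L)\geq2$ such that, if $\ell\geq\ell_0$, then
\begin{gather}
\int_{B_{1/2}}G(|Dw_\ell|)\dx\leq c,\label{t1}\\
\int_{B_{1/2}\cap\{|w|\geq\ell\}}P\dx+\int_{B_{1/2}}|\Phi-\cA_0(Dw_\ell)|\dx\leq\frac c{\ell^2}.\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
Set
\[
\delta:=\frac{g_0(n'-1-\kappa)}{1+2g_1}>0,\qquad J:=\lceil2/\delta\rceil,\qquad Y(k,\rho):=\eps+\int_{B_\rho\cap\{|w|\geq k\}}P\dx.
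\]
The function $Y$ is non-increasing in $k$ and non-decreasing in $\rho$, and $Y\leq c$ by \eqref{P}. Below, $\rho\geq1/2$ and $\rho':=\rho+1/(4J)\leq1$.

\emph{Step 1: the energy between two heights.} Let $0\leq k<k'$ with $k'\geq1$, and let $\phi:=T_{k'}(w)-T_k(w)$. Then $|\phi|\leq k'$, $\phi=0$ on $\{|w|<k\}$, and $D\phi=\mathbf 1_{\{k\leq|w|<k'\}}Dw$ almost everywhere. Test \eqref{neq} with $\eta\phi$, where $\eta$ is a cut-off between $B_\rho$ and $B_{\rho'}$. By \eqref{n2} and $|f|\leq c\eps$,
\[
\int\eta P|D\phi|\dx\leq ck'Y(k,\rho')+c\,\eps\int\eta|D\phi|\dx.
\]
We have $P\geq c^{-1}$ where $|Dw|\geq1$, so $|D\phi|\leq1+cP|D\phi|$. If $\ell_0$ is large, then $\eps$ is small and we can absorb. This gives
\begin{equation}\label{slice}
\int_{B_\rho\cap\{k\leq|w|<k'\}}P|Dw|\dx\leq ck'Y(k,\rho').
\end{equation}

\emph{Step 2: the flux above a height.} Let $k\geq1$ and $k'=2k$. Then $\phi$ has median zero on $B_{1/2}$, $|\phi|=k$ on $\{|w|\geq2k\}$, and $G(|D\phi|)\leq cP|D\phi|$. By Lemma~\ref{l.SH}(a), \eqref{slice} and $Y\leq c$,
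\begin{equation}\label{level}
|B_\rho\cap\{|w|\geq2k\}|\leq c\Bigl(\frac{Y(k,\rho')}{g(k)}\Bigr)^{n'}\leq c\,\frac{Y(k,\rho')}{g(k)^{n'}}.
\end{equation}
Separating the cases $|Dw|\leq k^{1+\delta}$ and $|Dw|>k^{1+\delta}$, we deduce from \eqref{P} that
\begin{equation}\label{split}
P\leq c\,g(k^{1+\delta})^{1+\kappa}+k^{-1-\delta}P|Dw|.
\end{equation}
By \eqref{young}, the bound $1+\kappa\leq2$ and the choice of $\delta$,
\[
\frac{g(k^{1+\delta})^{1+\kappa}}{g(k)^{n'}}\leq\frac{k^{2\delta g_1}}{g(k)^{n'-1-\kappa}}\leq k^{2\delta g_1-g_0(n'-1-\kappa)}=k^{-\delta}.
\]
Integrate \eqref{split}, using \eqref{level} for the first term and \eqref{slice}, with heights $2k$ and $4k$, for the second. We get
\[
\int_{B_\rho\cap\{2k\leq|w|<4k\}}P\dx\leq ck^{-\delta}Y(k,\rho').
\]
Summing this inequality over the heights $k,2k,4k,\dots$ yields
\[
Y(2k,\rho)\leq\eps+ck^{-\delta}Y(k,\rho')\qquad(k\geq1).
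\]
We apply the last bound $J$ times, moving from radius $1$ to radius $3/4$. Since $J\delta\geq2$, the result is $Y(2^Jk,3/4)\leq c(\eps+k^{-2})$ for $k\geq1$. As $Y\leq c$ and $\eps\leq\ell^{-2}$, we conclude that
\begin{equation}\label{tail}
Y(k,3/4)\leq ck^{-2}\qquad\text{for }1\leq k\leq\ell.
\end{equation}

\emph{Step 3: conclusion.} Add up \eqref{slice}, with $\rho=1/2$, over the pair of heights $(0,1)$ and the pairs $(2^j,2^{j+1})$ with $1\leq2^j\leq\ell$. By \eqref{tail},
\begin{equation}\label{energy}
\int_{B_{1/2}\cap\{|w|<\ell\}}P|Dw|\dx\leq c+c\sum_{j\geq0}2^{-j}\leq c.
\end{equation}
This implies \eqref{t1}. The first integral in \eqref{t2} is bounded by \eqref{tail} with $k=\ell$. For the second, \eqref{n1}, \eqref{n3} and \eqref{P} give, almost everywhere,
\[
|\Phi-\cA_0(Dw_\ell)|\leq
\begin{cases}
P+c\,\eps&\text{on }\{|w|\geq\ell\},\\
c\,\eps\,\ell^{4g_1}&\text{on }\{|w|<\ell,\ |Dw|\leq\ell^2\},\\
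c\,\ell^{-2}P|Dw|+c\,\eps&\text{on }\{|w|<\ell,\ |Dw|>\ell^2\}.
\end{cases}
\]
By \eqref{tail}, the definition of $\eps$ and \eqref{energy}, each of the three sets contributes at most $c\ell^{-2}$.
\end{proof}

\subsection{Comparison with the frozen equation}\label{s.frozen}

\begin{lemma}\label{l.comp}
If $\ell\geq\ell_0$, there is $v\in C^1(B_{1/2})$ such that
\begin{equation}\label{v}
\sup_{B_{1/4}}|Dv|\leq c,\qquad\osc_{B_\rho}Dv\leq c\rho^\beta\quad\text{for }\rho\leq1/4,
\end{equation}
and, for every $N\geq1$,
\begin{equation}\label{comp}
\int_{B_{1/4}}|\Phi-\cA_0(Dv)|\dx\leq cN^{-g_0/2}+\frac{c_N}\ell.
\end{equation}
Here $c_N$ depends only on $n,p,q,\nu,L$ and $N$.
\end{lemma}

\begin{proof}
Integrals without a domain are taken over $B_{1/2}$.

\emph{Step 1: the comparison map.} At infinity $G$ grows like $\tau^{\bar p}$, where $\bar p=p$ if $a(y)=0$ and $\bar p=q$ otherwise. The theory of monotone operators therefore provides $v\in w_\ell+W_0^{1,\bar p}(B_{1/2})$ with $\divergence\cA_0(Dv)=0$. Let $\zeta:=w_\ell-v$. Testing with $v-T_\ell(v)$ shows that $|v|\leq\ell$, so $|\zeta|\leq2\ell$. Testing with $\zeta$, and using \eqref{n1}, \eqref{young} and \eqref{t1}, gives $\int G(|Dv|)\dx\leq c$. Since $\tau\leq1+G(\tau)$, we have
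\begin{equation}\label{ven}
\int\bigl[G(|Dv|)+G(|D\zeta|)+|Dv|+|D\zeta|\bigr]\dx\leq c.
\end{equation}
The function $\langle\xi,x\rangle+tv(x)$ solves the equation of Proposition~\ref{p.aut}. Inequality \eqref{aut} is unaffected by subtracting an affine function and dividing by $t$. Hence it holds for $v$ on every ball contained in $B_{1/2}$. With \eqref{ven}, this gives \eqref{v} and
\begin{equation}\label{lip}
|Dv(x)|\leq c\,\mathsf d(x)^{-n}\qquad\text{in }B_{1/2},\qquad\mathsf d(x)=1/2-|x|.
\end{equation}

\emph{Step 2: testing.} Let
\[
\eta:=\min\Bigl\{1,\Bigl(1+\frac{\log(4\mathsf d)}N\Bigr)_+\Bigr\}.
\]
Then $\eta=1$ on $B_{1/4}$, $\eta=0$ where $\mathsf d\leq e^{-N}/4$, and $|D\eta|\leq1/(N\mathsf d)$. By \eqref{lip}, $|Dv|+|D\eta|\leq c_N$ on the support of $\eta$. In particular $\eta\zeta$ is an admissible test function both for \eqref{neq} and for the equation of $v$. Subtracting the two identities, we obtain
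\begin{equation}\label{id}
\int\eta\langle\Phi-\cA_0(Dv),D\zeta\rangle\dx=\int\eta\zeta\,d\tilde\mu-\int\zeta\langle\Phi-\cA_0(Dv),D\eta\rangle\dx.
\end{equation}
The right-hand side is at most
\[
2\ell\eps+c_N\ell\int|\Phi-\cA_0(Dw_\ell)|\dx+\frac cN\int_{B_{1/2}\setminus B_{1/4}}\bigl[g(|Dw_\ell|)+g(|Dv|)\bigr]\frac{|\zeta|}{\mathsf d}\dx\leq\frac{c_N}\ell+\frac cN.
\]
We used \eqref{t2} for the second term. For the third we used \eqref{young} with $K=1$, Lemma~\ref{l.SH}(b), \eqref{t1} and \eqref{ven}.

On the left-hand side of \eqref{id} we write
\[
\Phi-\cA_0(Dv)=\bigl[\cA(x,Dw_\ell)-\cA(x,Dv)\bigr]+\mathbf 1_{\{|w|\geq\ell\}}\cA(x,Dw)+\bigl[\cA(x,Dv)+f-\cA_0(Dv)\bigr].
\]
Since $D\zeta=-Dv$ almost everywhere on $\{|w|\geq\ell\}$, the second summand contributes at most $c_N\ell^{-2}$ in absolute value, by \eqref{t2}. The third contributes at most $c_N\eps$, by \eqref{n3} and \eqref{ven}. Applying \eqref{n2} to the first, we arrive at
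\begin{equation}\label{defect}
\int_{B_{1/4}}|\cA_0(Dw_\ell)-\cA_0(Dv)||D\zeta|\dx\leq\frac cN+\frac{c_N}\ell.
\end{equation}

\emph{Step 3: conclusion.} At points of $B_{1/4}$ where $|D\zeta|\leq N^{-1/2}$, both $|Dv|$ and $|Dw_\ell|$ are at most $c$, and \eqref{n4} applies. Therefore
\[
|\cA_0(Dw_\ell)-\cA_0(Dv)|\leq cN^{-g_0/2}+N^{1/2}|\cA_0(Dw_\ell)-\cA_0(Dv)||D\zeta|\qquad\text{in }B_{1/4}.
\]
Integrating, and using \eqref{defect}, \eqref{t2} and $g_0\leq1$, we obtain \eqref{comp}.
\end{proof}

\subsection{The excess decay}\label{s.decay}

\begin{proof}[Proof of Proposition~\ref{p.decay}]
Let first $u$ be a local energy solution, and suppose that \eqref{small} holds with $\ell\geq\ell_0$. For $\theta\leq1/4$ and $N\geq1$, inequality \eqref{best}, Lemma~\ref{l.comp} and \eqref{n4} give
\[
\frac{E(\theta r)}{E(r)}=\fint_{B_\theta}|\Phi-(\Phi)_{B_\theta}|\dx\leq2\fint_{B_\theta}|\Phi-\cA_0(Dv(0))|\dx\leq c\,\theta^{\beta g_0}+\frac{cN^{-g_0/2}}{\theta^n}+\frac{c_N}{\theta^n\ell}.
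\]
Choose $\theta$, then $N$, then $\ell\geq\ell_0$, so that each of the three terms is at most $1/6$. These numbers, and with them $\eps$, depend only on $n,p,q,\nu,L$. With this choice \eqref{small} implies $E(\theta r)\leq E(r)/2$. If \eqref{small} fails, then by \eqref{best}
\[
E(\theta r)\leq\frac2{\theta^n}E(r)\leq\frac2{\theta^n\eps}\Bigl[\frac{|\mu|(B_r)}{r^{n-1}}+\sigma(r)\lambda(r)\Bigr].
\]
In both cases \eqref{decay} holds.

If $u$ is a local SOLA, we apply \eqref{decay} to its approximations. By Lemma~\ref{l.BG}(b) the corresponding quantities $E(\theta r)$, $E(r)$ and $\lambda(r)$ converge, and hence so does $\sigma(r)$. The measure term is handled by \eqref{sola}.
\end{proof}

\section{Proof of the main result}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x_0\in\Omega_0$ and $R\leq r_*$. We may assume that $\bI(x_0,R)<\infty$. Put $r_j:=\theta^jR/2$ for $j\geq0$, and write $E_j,\lambda_j,\sigma_j$ for the values of $E,\lambda,\sigma$ at $r_j$. The intervals $(r_j,2r_j)$ are disjoint and contained in $(0,R)$. Therefore, using also Lemma~\ref{l.sigma},
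\begin{gather*}
\sum_{j\geq0}\frac{|\mu|(\overline{B_{r_j}})}{r_j^{n-1}}\leq c\sum_{j\geq0}\int_{r_j}^{2r_j}\frac{|\mu|(B_\rho)}{\rho^{n-1}}\,\frac{d\rho}\rho\leq c\,\bI(x_0,R),\\
\sum_{j\geq0}\sigma_j\leq\frac1{\log2}\int_0^R\omega(\rho)\,\frac{d\rho}\rho+C(\data,\gdata)R^{\alpha_1}=:\Sigma(R).
\end{gather*}
Let $\Lambda_k:=\max_{j\leq k}\lambda_j$. Sum \eqref{decay} over the radii $r_0,\dots,r_{k-1}$ and absorb half of the sum. Since $E_0\leq2\lambda_0$, this gives
\[
\sum_{j=0}^kE_j\leq4\lambda_0+c\,\bI(x_0,R)+c\,\Sigma(R)\Lambda_k.
\]
We also have $\lambda_j\leq E_j+|(F)_{B_{r_j}}|$ and $|(F)_{B_{r_{j+1}}}-(F)_{B_{r_j}}|\leq\theta^{-n}E_j$. Hence
\[
\Lambda_k\leq\lambda_0+\theta^{-n}\sum_{j=0}^kE_j\leq c_*\bigl[\lambda_0+\bI(x_0,R)+\Sigma(R)\Lambda_k\bigr],
\]
with $c_*=c_*(n,p,q,\nu,L)$. By \eqref{dini} there is $R_0\in(0,r_*]$, depending only on $\data$, $\gdata$ and $\omega(\cdot)$, such that $c_*\Sigma(R_0)\leq1/2$. For $R\leq R_0$ and every $k$ we then have
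\[
\lambda_k\leq2c_*\bigl[\lambda_0+\bI(x_0,R)\bigr]\leq c\fint_{B_R(x_0)}h(x,Du)\dx+c\,\bI(x_0,R).
\]
If $x_0$ is a Lebesgue point of $F$, then $\lambda_k\to|A(x_0,Du(x_0))|$ as $k\to\infty$, and \eqref{est} follows.
\end{proof}

\end{document}
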